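\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{prior}{Theorem}
\renewcommand{\theprior}{\Alph{prior}}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[A Short Proof of the Cubic Sparse Bound]{A Short Proof of the Sparse Bound for the Discrete Cubic Hilbert Transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Culiuc, Kesler and Lacey showed that the operator
\[
H_3f(x)=\sum_{n\neq0}\frac{f(x-n^3)}{n},\qquad x\in\Z,
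\]
is dominated by $(r,r)$-sparse forms for some $r<2$. We give a short proof, valid for $35/18<r<2$. It uses a single property of the multiplier: for every $N$, it is uniformly within $O(N^{-1/9})$ of a function of total variation $O(N^3)$. The only substantial result quoted is Weyl's inequality. No earlier sparse bound is used.
\end{abstract}

\maketitle

\section{Introduction}

This note gives a short proof of the sparse bound of Culiuc, Kesler and Lacey \cite{CKL} for the discrete cubic Hilbert transform
\[
H_3f(x)=\sum_{n\neq0}\frac{f(x-n^3)}{n},
\]
where $f:\Z\to\mathbb C$ has finite support.

An \emph{interval} is a finite nonempty set of consecutive integers. A collection $\mathcal S$ of intervals is \emph{sparse} if one can choose pairwise disjoint sets $G_Q\subset Q$, for $Q\in\mathcal S$, with $|G_Q|>\frac14|Q|$. Averages and sparse forms are denoted by
\[
\langle f\rangle_{Q,r}=\Bigl(\frac1{|Q|}\sum_{x\in Q}|f(x)|^r\Bigr)^{1/r},
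\qquad
\Lambda_{\mathcal S,r,r}(f,g)=\sum_{Q\in\mathcal S}|Q|\,\langle f\rangle_{Q,r}\langle g\rangle_{Q,r}.
\]
Here is the main theorem of \cite{CKL}, with an explicit range of exponents that we have not tried to optimize.

\begin{theorem}\label{t:main}
Let $\frac{35}{18}<r<2$. There is a constant $C=C(r)$ such that any two finitely supported functions $f,g$ on $\Z$ admit a sparse collection $\mathcal S$ with
\[
|\langle H_3f,g\rangle|\le C\,\Lambda_{\mathcal S,r,r}(f,g).
\]
\end{theorem}

The weighted theory of sparse forms \cite[\S6]{BFP} then gives a known consequence for Muckenhoupt and reverse H\"older weights, stated here as in \cite{AHR}.

\begin{corollary}
For $r$ as above, $H_3$ is bounded on $\ell^2(w)$ whenever $w$ and $w^{-1}$ belong to $A_{2/r}\cap RH_{r/(2-r)}$.
\end{corollary}

The circle method entered the study of discrete operators with Bourgain's ergodic theorems; see \cite{B}. Boundedness of the multiplier of $H_3$ is due to Arkhipov and Oskolkov \cite{AO}, and the $\ell^p$ theory to Stein and Wainger \cite{SW} and Ionescu and Wainger \cite{IW}. Sparse bounds began with Lerner \cite{Le}, and the recursive way of proving them with Lacey \cite{La}.

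The proof in \cite{CKL} splits $H_3$ into two infinite families of operators and shows that their sparse norms decay geometrically. The minor arcs require a derivative estimate, a localization of the kernel and the sparse bound for the maximal function. The major arcs require sparse domination of Hilbert space valued Calder\'on--Zygmund operators, orthogonality of smooth frequency projections, and an analysis of averages with tails. A universal sparse form then collects the resulting bounds. The only other proof we know is that of Anderson, Hu and Roos \cite{AHR}, who extend the same scheme to many polynomial mappings.

None of these steps is needed below. We run one stopping time, which depends only on $f$ and $g$, and delete from the matrix of $H_3$ the diagonal blocks over the stopping intervals. For any multiplier, the remaining form has two elementary bounds, one by the supremum norm and one by the total variation. It is then enough to write the multiplier as $L+E$ with
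\[
\|E\|_\infty\lesssim N^{-1/9},\qquad \Var L\lesssim N^3 .
\]
Any positive exponents in place of $1/9$ and $3$ would give some $r<2$. Thus we need no orthogonality between different major arcs, and no information about the kernel of $E$.

The ingredients have precedents, and our contribution is the way they are combined. Interpolating within one step of the recursion, in norms adapted to the stopping intervals, comes from \cite{CCDO} and \cite[\S2]{DHL}. High/Low decompositions with a free parameter are used in this way for discrete maximal functions in \cite{KLM,HLY}, following ideas of Bourgain and Ionescu. The form with its diagonal blocks deleted appears, for dyadic cubes, in \cite{LL}. That a multiplier of bounded variation is a superposition of modulated Hilbert transforms is the idea behind Stechkin's multiplier theorem. Interpolation between such multipliers and bounded ones goes back to Hirschman \cite{H}; see also Coifman, Rubio de Francia and Semmes \cite{CRS}. Generalized variations of the analogous series with quadratic phase were studied by Oskolkov and Chakhkiev \cite{OC}.

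The two elementary bounds are in \S\ref{s:general}. In \S\ref{s:decompose} we define $L$ and $E$ and deduce Theorem~\ref{t:main} from the two estimates displayed above. These are proved in \S\ref{s:minor} and \S\ref{s:major}.

\section{Generalities}\label{s:general}

We write $e(t)=e^{2\pi it}$ and $\T=\R/\Z$. Implied constants depend at most on $r$, unless a subscript says otherwise. We take $\langle f,g\rangle=\sum_xf(x)g(x)$, since conjugating $g$ does not affect the theorem. A multiplier $\mu$ on $\T$ has kernel $\check\mu(n)=\int_\T\mu(\beta)e(n\beta)\,d\beta$ and total variation $\Var\mu$.

For real $t\ge1$ put
\[
W_t(\beta)=\frac1t\sum_{1\le n\le t}e(\beta n^3).
\]
We quote the cubic case of Weyl's inequality.

\begin{prior}[{\cite[Lemma 2.4]{V}}]\label{t:weyl}
If $(a,q)=1$ and $|\beta-a/q|\le q^{-2}$, then for every $\varepsilon>0$,
\[
|W_t(\beta)|\lesssim_\varepsilon t^{\varepsilon}\bigl(q^{-1}+t^{-1}+qt^{-3}\bigr)^{1/4}.
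\]
\end{prior}

Fix an interval $Q$ and a nonempty set $G\subset Q$. The maximal intervals in $Q\setminus G$ are the \emph{gaps}. The gaps and the single points of $G$ partition $Q$ into \emph{cells}, and $x\sim y$ means that $x$ and $y$ lie in the same cell. For $f,g$ supported in $Q$, define
\[
B_\mu(f,g)=\sum_{\substack{x,y\in Q\\ x\not\sim y}}\check\mu(x-y)f(y)g(x),
\qquad
\|f\|_*=\sup_{J\cap G\neq\emptyset}\langle f\rangle_{J,1}.
\]
The supremum is over intervals $J$. It is unchanged if we require $J\subset Q$, because passing to $J\cap Q$ does not decrease the average.

\begin{lemma}\label{l:two}
For $f,g$ supported in $Q$,
\begin{align}
|B_\mu(f,g)|&\le2\,\|\mu\|_\infty\|f\|_2\|g\|_2,\label{e:sup}\\
|B_\mu(f,g)|&\lesssim(\Var\mu)\,|Q|\,\|f\|_*\|g\|_*.\label{e:var}
\end{align}
\end{lemma}

\begin{proof}
We have $B_\mu(f,g)=\langle\check\mu*f,g\rangle-\sum_I\langle\check\mu*(f\one_I),g\one_I\rangle$, where $I$ runs over the cells. So \eqref{e:sup} follows from Plancherel and Cauchy--Schwarz.

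For \eqref{e:var}, integration by parts gives
\[
\check\mu(x-y)=-\frac1{2\pi i}\int_\T\frac{e(x\beta)e(-y\beta)}{x-y}\,d\mu(\beta),\qquad x\neq y.
\]
Modulation does not change $\|\cdot\|_*$, so it suffices to prove that
\[
B(f,g):=\sum_{x\not\sim y}\frac{f(y)g(x)}{x-y}=O(|Q|)\qquad\text{when }\|f\|_*,\|g\|_*\le1.
\]
This is the classical Calder\'on--Zygmund argument. Let $\tilde f,\tilde g$ be obtained by averaging $f,g$ over each cell. Every gap is adjacent to a point of $G$, so $|\tilde f|,|\tilde g|\le2$. By antisymmetry,
\[
B(f,g)=B(\tilde f,\tilde g)+B(f-\tilde f,g)-B(g-\tilde g,\tilde f).
\]
The first term is $O(|Q|)$ by \eqref{e:sup}, since $B=B_\mu$ for $\mu(\beta)=2\pi i\beta$ on $[0,1)$. The other two have the form $B(b,h)$, where $\|b\|_*,\|h\|_*\le3$ and $b$ has sum zero on each cell. In particular $b=0$ on $G$.

Put $F(y)=\sum_{z\le y}b(z)$ and $d(y)=\dist(y,G)$. Then $F$ vanishes to the left of $Q$ and at the right endpoint of each cell, hence on $G$. Comparing with the nearest point of $G$ gives $|F(y)|\lesssim d(y)$. If $I$ is a gap and $x\in Q\setminus I$, summation by parts has no boundary terms and yields
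\[
\Bigl|\sum_{y\in I}\frac{b(y)}{x-y}\Bigr|
=\Bigl|\sum_{y:\ y,\,y+1\in I}\frac{F(y)}{(x-y)(x-y-1)}\Bigr|
\lesssim\sum_{y\in I}\frac{d(y)}{|x-y|^2}.
\]
Here $|x-y|\ge d(y)$, because the interval from $y$ to $x$ meets $G$. Therefore
\[
|B(b,h)|\lesssim\sum_{y\in Q\setminus G}d(y)\sum_{x:\ |x-y|\ge d(y)}\frac{|h(x)|}{|x-y|^2}.
\]
Every interval centered at $y$ of radius at least $d(y)$ meets $G$. So for $j\ge0$, the points with $2^jd(y)\le|x-y|<2^{j+1}d(y)$ contribute $O(2^{-j}/d(y))$ to the inner sum. Summing in $j$ and $y$ gives $|B(b,h)|\lesssim|Q|$.
\end{proof}

\section{The Main Decomposition}\label{s:decompose}

\textbf{The kernel.} For $X\ge2$, let $K_X(n^3)=\frac1n\bigl(1-\frac{|n|}X\bigr)$ for $0<|n|\le X$, and let $K_X=0$ elsewhere. As $X\to\infty$, this tends pointwise to the kernel of $H_3$. Its multiplier is $-2iM_X$, where
\[
M_X(\beta)=\sum_{1\le n\le X}\Bigl(\frac1n-\frac1X\Bigr)\sin(2\pi\beta n^3)=\int_1^X\im W_t(\beta)\,\frac{dt}t.
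\]

\textbf{The major arcs.} Fractions $a/q$ range over all of $\mathbb Q$, in lowest terms with $q\ge1$. The major arc at $a/q$ and scale $t$ is
\[
\mathfrak M_t(a/q)=\{\beta\in\R:\ |q\beta-a|\le t^{-5/2}\}\qquad\text{if }q\le\sqrt t,
\]
and is empty if $q>\sqrt t$. On these arcs, $\im W_t$ will be described by
\[
S(a/q)=W_q(a/q),\qquad \phi(u)=\int_0^1\sin(2\pi us^3)\,ds.
\]
The Gauss sum $S(a/q)$ is real, by the symmetry $n\mapsto-n$ modulo $q$. We have
\begin{equation}\label{e:Sphi}
|S(a/q)|\lesssim q^{-1/9},\qquad \int_\R|\phi(u)|\,\frac{du}{|u|}<\infty.
\end{equation}
The first bound follows from Theorem~\ref{t:weyl} with $t=q$. For the second, note that $\phi$ is odd, that $|\phi(u)|\lesssim|u|$, and that for $u>0$,
\[
\phi(u)=\tfrac13u^{-1/3}\int_0^us^{-2/3}\sin(2\pi s)\,ds=O(u^{-1/3}).
\]

\textbf{Multipliers.} For real $2\le N\le X$, set
\begin{gather*}
L_{a/q}(\beta)=S(a/q)\int_N^X\phi\bigl(t^3(\beta-a/q)\bigr)\,\one_{\mathfrak M_t(a/q)}(\beta)\,\frac{dt}t,\\
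L=M_N+\sum_{a/q:\ q\le N}L_{a/q},\qquad E=M_X-L.
\end{gather*}
The sum is locally finite and $1$-periodic, so $L$ and $E$ are functions on $\T$. In \S\ref{s:minor} and \S\ref{s:major} we show that, uniformly in $X$,
\begin{align}
\|E\|_\infty&\lesssim N^{-1/9},\label{e:E}\\
\Var L&\lesssim N^3.\label{e:L}
\end{align}

\begin{proof}[Proof of Theorem~\ref{t:main}, given \eqref{e:E} and \eqref{e:L}]
We claim that every interval $Q$ contains a set $G=G_Q$ with $|G|\ge\frac12|Q|$ whose gaps $I$ satisfy
\begin{equation}\label{e:rec}
\Bigl|\langle H_3(f\one_Q),g\one_Q\rangle-\sum_I\langle H_3(f\one_I),g\one_I\rangle\Bigr|
\lesssim|Q|\,\langle f\rangle_{Q,r}\langle g\rangle_{Q,r}.
\end{equation}
Apply this to an interval containing the supports of $f$ and $g$, then to its gaps, and so on. Lengths are at least halved at each stage, so the process ends. The sets $G_Q$ that occur are pairwise disjoint, so the intervals $Q$ form a sparse collection. Adding the inequalities \eqref{e:rec} proves the theorem.

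If $f$ or $g$ vanishes on $Q$, the claim holds with $G=Q$. Otherwise we may assume that $f,g$ are supported in $Q$ and that $\langle f\rangle_{Q,r}=\langle g\rangle_{Q,r}=1$.

\smallskip
\textbf{Step 1.} Let $G$ be what remains of $Q$ after removing every interval $J\subset Q$ with
\[
\sum_{x\in J}\bigl(|f(x)|^r+|g(x)|^r\bigr)>8|J|.
\]
A minimal family of these intervals covering $Q\setminus G$ covers no point more than twice. Hence $|Q\setminus G|\le\frac28\sum_Q(|f|^r+|g|^r)=\frac12|Q|$. By construction, $\||f|^r\|_*\le8$ and $\||g|^r\|_*\le8$.

\smallskip
\textbf{Step 2.} Split $f$ by size: let $f_0=f\one_{\{|f|\le1\}}$ and $f_k=f\one_{\{2^{k-1}<|f|\le2^k\}}$ for $k\ge1$. We have $|f_k|^2\le2^{k(2-r)}|f|^r$ for all $k$, and $|f_k|\lesssim2^{-k(r-1)}|f|^r$ for $k\ge1$. Thus
\[
\|f_k\|_2\le2^{k(1-r/2)}|Q|^{1/2},\qquad\|f_k\|_*\lesssim2^{-k(r-1)},\qquad k\ge0.
\]
Split $g=\sum_lg_l$ in the same way. For the pair $(f_k,g_l)$, use $M_X=E+L$ with $N=2\cdot2^{(k+l)/4}$. Only finitely many pairs occur, so $N\le X$ for all of them once $X$ is large. Applying \eqref{e:sup} to $E$ and \eqref{e:var} to $L$, we get
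\begin{align*}
|B_{M_X}(f_k,g_l)|&\lesssim|Q|\bigl(N^{-1/9}\,2^{(k+l)(1-r/2)}+N^3\,2^{-(k+l)(r-1)}\bigr)\\
&\lesssim|Q|\bigl(2^{-(k+l)(r-35/18)/2}+2^{-(k+l)(r-7/4)}\bigr).
\end{align*}
This is summable in $k$ and $l$ because $r>35/18$. Hence $|B_{M_X}(f,g)|\lesssim|Q|$ for all large $X$. Finally,
\[
-2iB_{M_X}(f,g)=\sum_{x\not\sim y}K_X(x-y)f(y)g(x).
\]
As $X\to\infty$, this finite sum tends to the difference in \eqref{e:rec}. The cells in $G$ do not appear there because the kernel of $H_3$ vanishes at $0$. This proves the claim.
\end{proof}

\section{Minor Arcs}\label{s:minor}

The error $E$ collects the minor arcs and the fractions with large denominator. To estimate it we use the standard approximation from the circle method; compare \cite[Chapter 2]{V}.

\begin{lemma}\label{l:approx}
For $t\ge2$ and $\beta\in\R$,
\[
\im W_t(\beta)=\sum_{a/q}S(a/q)\,\phi\bigl(t^3(\beta-a/q)\bigr)\,\one_{\mathfrak M_t(a/q)}(\beta)+O(t^{-1/9}).
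\]
\end{lemma}

\begin{proof}
Distinct fractions satisfy
\begin{equation}\label{e:sep}
1\le|aq'-a'q|\le q'|q\beta-a|+q|q'\beta-a'|.
\end{equation}
If $\beta$ lay in two major arcs at scale $t$, the right side would be at most $2t^{-2}<1$. So it lies in at most one.

Suppose it lies in none. Dirichlet's approximation theorem gives $a/q$ with $q\le t^{5/2}$ and $|q\beta-a|\le t^{-5/2}$, and necessarily $q>\sqrt t$. Theorem~\ref{t:weyl} with $\varepsilon=1/72$ gives $|W_t(\beta)|\lesssim t^{-1/9}$.

Suppose instead that $\beta=a/q+\eta\in\mathfrak M_t(a/q)$. By periodicity,
\[
D(s):=\sum_{1\le n\le s}e(an^3/q)-S(a/q)\,s=O(q),\qquad s\ge0.
\]
Integrating by parts,
\[
tW_t(\beta)-S(a/q)\int_0^te(\eta s^3)\,ds=\int_0^te(\eta s^3)\,dD(s)=O\bigl(q+q|\eta|t^3\bigr)=O(\sqrt t).
\]
Divide by $t$ and take imaginary parts, recalling that $S(a/q)$ is real.
\end{proof}

\begin{proof}[Proof of \eqref{e:E}]
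Integrating Lemma~\ref{l:approx} over $[N,X]$ against $dt/t$ gives
\[
E(\beta)=\sum_{a/q:\ q>N}L_{a/q}(\beta)+O(N^{-1/9}).
\]
By \eqref{e:Sphi} and the substitution $u=t^3(\beta-a/q)$, each term of the sum is $O(q^{-1/9})$. A term vanishes unless $|q\beta-a|\le q^{-5}$. For $R\ge2$, at most one such fraction has $R<q\le2R$, since two would give $1\le4R^{-4}$ in \eqref{e:sep}. So the sum is at most a constant times $\sum_{j\ge0}(2^jN)^{-1/9}\lesssim N^{-1/9}$.
\end{proof}

\section{Major Arcs}\label{s:major}

It remains to bound the variation of $L$. The point is that each fraction contributes a bounded amount, however many scales are involved.

\begin{lemma}\label{l:one}
Each $L_{a/q}$ has total variation $O(1)$ on $\R$.
\end{lemma}

\begin{proof}
Let $\beta=a/q+\eta$ with $\eta\neq0$, and substitute $u=t^3\eta$ in the definition of $L_{a/q}$. The conditions $N\le t\le X$ and $\beta\in\mathfrak M_t(a/q)$ become $\max(N,q^2,q^2u^2)\le t\le X$. Hence
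\[
L_{a/q}(a/q+\eta)=\frac{S(a/q)}3\int_\R\one_{J_u}(\eta)\,\phi(u)\,\frac{du}{|u|},
\]
where
\[
J_u=\{ut^{-3}:\ \max(N,q^2,q^2u^2)\le t\le X\}.
\]
The identity also holds at $\eta=0$, where both sides vanish. Each $J_u$ is a segment of $\R$, possibly empty, so $\one_{J_u}$ has variation at most $2$. Now apply \eqref{e:Sphi}.
\end{proof}

\begin{proof}[Proof of \eqref{e:L}]
Termwise differentiation gives $|M_N'|\le2\pi\sum_{n\le N}n^2\lesssim N^3$. The function $L-M_N$ is the sum of the periodizations of the $L_{a/q}$ with $0\le a<q\le N$. There are at most $N^2$ of these, and each has variation $O(1)$ on $\T$ by Lemma~\ref{l:one}. This proves \eqref{e:L}, and with it Theorem~\ref{t:main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHR} T. C. Anderson, B. Hu and J. Roos, \emph{Sparse bounds for discrete singular Radon transforms}, arXiv:1911.03006.

\bibitem{AO} G. I. Arkhipov and K. I. Oskolkov, \emph{On a special trigonometric series and its applications}, Mat. Sb. \textbf{134(176)} (1987), 147--157.

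\bibitem{BFP} F. Bernicot, D. Frey and S. Petermichl, \emph{Sharp weighted norm estimates beyond Calder\'on--Zygmund theory}, Anal. PDE \textbf{9} (2016), 1079--1113.

\bibitem{B} J. Bourgain, \emph{Pointwise ergodic theorems for arithmetic sets}, Inst. Hautes \'Etudes Sci. Publ. Math. \textbf{69} (1989), 5--45.

\bibitem{CRS} R. Coifman, J. L. Rubio de Francia and S. Semmes, \emph{Multiplicateurs de Fourier de $L^p(\R)$ et estimations quadratiques}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{306} (1988), 351--354.

\bibitem{CCDO} J. M. Conde-Alonso, A. Culiuc, F. Di Plinio and Y. Ou, \emph{A sparse domination principle for rough singular integrals}, Anal. PDE \textbf{10} (2017), 1255--1284.

\bibitem{CKL} A. Culiuc, R. Kesler and M. T. Lacey, \emph{Sparse bounds for the discrete cubic Hilbert transform}, Anal. PDE \textbf{12} (2019), 1259--1272; arXiv:1612.08881.

\bibitem{DHL} F. Di Plinio, T. P. Hyt\"onen and K. Li, \emph{Sparse bounds for maximal rough singular integrals via the Fourier transform}, arXiv:1706.09064.

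\bibitem{HLY} R. Han, M. T. Lacey and F. Yang, \emph{Averages along the square integers: $\ell^p$ improving and sparse inequalities}, arXiv:1907.05734.

\bibitem{H} I. I. Hirschman, Jr., \emph{On multiplier transformations}, Duke Math. J. \textbf{26} (1959), 221--242.

\bibitem{IW} A. D. Ionescu and S. Wainger, \emph{$L^p$ boundedness of discrete singular Radon transforms}, J. Amer. Math. Soc. \textbf{19} (2006), 357--383.

\bibitem{KLM} R. Kesler, M. T. Lacey and D. Mena, \emph{Sparse bounds for the discrete spherical maximal function}, arXiv:1810.02240.

\bibitem{La} M. T. Lacey, \emph{An elementary proof of the $A_2$ bound}, Israel J. Math. \textbf{217} (2017), 181--195.

\bibitem{LL} A. Laukkarinen and E. Lorist, \emph{Sparse domination implies convex body domination}, arXiv:2608.24802.

\bibitem{Le} A. K. Lerner, \emph{A simple proof of the $A_2$ conjecture}, Int. Math. Res. Not. IMRN (2013), no.~14, 3159--3170.

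\bibitem{OC} K. I. Oskolkov and M. A. Chakhkiev, \emph{Traces of the discrete Hilbert transform with quadratic phase}, Proc. Steklov Inst. Math. \textbf{280} (2013), 248--262.

\bibitem{SW} E. M. Stein and S. Wainger, \emph{Discrete analogues of singular Radon transforms}, Bull. Amer. Math. Soc. (N.S.) \textbf{23} (1990), 537--544.

\bibitem{V} R. C. Vaughan, \emph{The Hardy--Littlewood Method}, 2nd ed., Cambridge Tracts in Mathematics 125, Cambridge University Press, 1997.

\end{thebibliography}

\end{document}
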